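# Gap Maxima as Reference Waves: The Complex Gap from the Tunneling Conductance Near an Unknown Impurity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the tunneling conductance around a single impurity of unknown structure can determine both the magnitude and the phase of a superconducting gap. Far from the impurity, the ratio of the conductance fringes at opposite biases is a product of two coherence factors of the host, to all orders in the scattering. At zero current this ratio gives the gap magnitude and the sign changes of a real gap. No analysis valid for all impurities can then give the winding number: we construct a $d+id$ and an $s$-wave superconductor whose conductances agree at every site and bias. A uniform supercurrent removes the obstruction. It singles out one gap maximum, whose quasiparticles act as a reference wave, and a closed formula returns the complex gap around the whole Fermi surface, including its handedness. Only a normal, unpolarized tip is needed.

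---

Pairing states with the same excitation spectrum can differ in the phase of the gap $\Delta_{\bf k}$. A change of sign constrains the pairing mechanism, and a winding of the phase makes the superconductor topological. A local probe of $\Delta_{\bf k}$ should therefore measure the phase. It should also not depend on a microscopic model of the sample's defects, since such a model is rarely available.

Byers, Flatté and Scalapino [1] proposed using a scanning tunneling microscope (STM) to study the gap near an impurity. Working to first order in a point perturbation, they found that gap extrema produce beams of enhanced conductance oscillations, which locate the extrema on the Fermi surface. Quasiparticle interference has since become a standard way to map $|\Delta_{\bf k}|$ [2].

The relative signs of a real gap have been inferred from the field dependence of the interference [3], from its bias-antisymmetric part [4], and from the relative phase of maps at opposite biases [5]. These analyses assume something about the scatterer, usually that it is nonmagnetic. A recent method using a spin-polarized tip and a magnetic adatom cancels the unknown couplings at first order in the scattering [6].

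A complex gap is harder to measure. Panigrahi, Poliakov and Levitov [7] obtain its winding from a pair of potential scatterers whose axis is rotated. Other proposals use two phase-coherent superconducting tips [8] or the shape of impurity bound states [9]. Spin-polarized maps around a symmetric nonmagnetic impurity reveal the symmetry class of the gap if the host has spin-orbit coupling [10]. Wavefront dislocations can reveal the winding at gap nodes [11]. To our knowledge, none of these methods returns the complex function $\Delta_{\bf k}$ with an ordinary tip and an unspecified scatterer.

Here we show that this can be done if the sample carries a uniform supercurrent. We also prove that it cannot be done for all impurities at zero current. The comparison of opposite biases is taken from Refs. [5,12], and the use of a reference wave from holography [13]. The new elements are an exact cancellation of the impurity, the role of the gap maximum as the reference, and the counterexample at zero current.

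The experimental conditions have precedents. Interference of Doppler-shifted quasiparticles has been imaged in a superconductor carrying a screening current [14], and it has been calculated for other states with finite pair momentum [15].

We consider one band on a square lattice of unit spacing, with an even dispersion $\epsilon_{\bf k}$ and a complex singlet gap $\Delta_{\bf k}=\Delta_{-\bf k}$. Both are analytic functions of real ${\bf k}$. The pairs carry momentum $2{\bf p}$, and $\Delta_{\bf k}$ is the gap in that state. After a gauge transformation, the host Hamiltonian in the basis $(c_\uparrow,c_\downarrow,c^\dagger_\downarrow,-c^\dagger_\uparrow)$ is

$$
H_0({\bf k})=\begin{pmatrix}D_{\bf k}+\xi_{\bf k}&\Delta_{\bf k}\\ \Delta^*_{\bf k}&D_{\bf k}-\xi_{\bf k}\end{pmatrix}\otimes\sigma_0 . \tag{1}
$$

Here $\xi_{\bf k}=(\epsilon_{{\bf k}+{\bf p}}+\epsilon_{{\bf k}-{\bf p}})/2$, and $D_{\bf k}=(\epsilon_{{\bf k}+{\bf p}}-\epsilon_{{\bf k}-{\bf p}})/2$ is the Doppler shift.

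We work at energies $\omega=eV>\max|D_{\bf k}|$, which are reached only by the branch $E_{\bf k}=D_{\bf k}+(\xi_{\bf k}^2+|\Delta_{\bf k}|^2)^{1/2}$. Let $\psi_{\bf k}=(u_{\bf k},v_{\bf k})^T$ be its normalized eigenvector, and let $\gamma_{\bf k}=v_{\bf k}/u_{\bf k}$. On the contour $E_{\bf k}=\omega$,

$$
\gamma_{\bf k}=\frac{\Delta^*_{\bf k}}{\omega-D_{\bf k}+\xi_{\bf k}},\qquad
\Delta_{\bf k}=\frac{2(\omega-D_{\bf k})\,\gamma^*_{\bf k}}{1+|\gamma_{\bf k}|^2}. \tag{2}
$$

The impurity is an arbitrary quadratic term $\mathcal U$ supported on finitely many sites. It may include potential, exchange and spin-orbit scattering and changes in the hopping and pairing, all of any strength. The retarded Green's function is $G=G_0+G_0TG_0$. The $T$ matrix is $T=(1-\mathcal Ug)^{-1}\mathcal U$, where $g$ is the host Green's function $G_0$ restricted to the impurity sites.

By particle-hole symmetry, the conductances at $+V$ and $-V$ are proportional to the electron and hole blocks of $G$ at the same energy:

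$$
N_+({\bf r})=-\frac1\pi\,{\rm Im\,tr}\,G_{ee}({\bf r},{\bf r},\omega),\qquad
N_-({\bf r})=-\frac1\pi\,{\rm Im\,tr}\,G_{hh}({\bf r},{\bf r},\omega). \tag{3}
$$

The trace is over spin. We first state the results and then derive them.

Fix a direction $\hat{\bf n}$. We call a point of the contour *outgoing* if $\nabla E$ points along $\hat{\bf n}$ there, and *incoming* if it points along $-\hat{\bf n}$. Suppose that $\omega$ is not a critical value of $E$, that $T(\omega)$ exists, and that none of these points is an inflection point of the contour. At a large distance $R$ along $\hat{\bf n}$, the impurity changes the conductance by

$$
\delta N_\pm({\bf r})=\frac1R\,{\rm Re}\sum_{i\ {\rm out},\ j\ {\rm in}}A^\pm_{ij}\,e^{i({\bf k}_i-{\bf k}_j)\cdot{\bf r}}+O(R^{-2}). \tag{4}
$$

Each amplitude depends on the impurity. Whenever $A^+_{ij}\ne0$, their ratio does not:

$$
\rho_{ij}\equiv A^-_{ij}/A^+_{ij}=\gamma_i\gamma_j^* . \tag{5}
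$$

We call a fringe *isolated* if its wave vector occurs only once in the list $\pm({\bf k}_i-{\bf k}_j)$, modulo reciprocal lattice vectors. A local Fourier transform measures the amplitudes of an isolated fringe. The phase of $\rho_{ij}$ is then $\arg\Delta_j-\arg\Delta_i$.

At zero current the pair $({\bf k}_i,{\bf k}_j)$ always shares its wave vector with the reversed pair $(-{\bf k}_j,-{\bf k}_i)$, whose ratio is $\rho_{ij}^*$. This is harmless in two cases, provided there is no further accidental coincidence. If the gap is real, the two ratios agree and have the sign of $\Delta_i\Delta_j$. This establishes the sign rule of Ref. [5] in the far field for magnetic and nonmagnetic impurities alike. For backscattering the two pairs are identical, so for any gap the ratio $\rho$ at wave vector $2{\bf k}$ gives

$$
|\Delta_{\bf k}|=\frac{2\omega\sqrt{\rho}}{1+\rho}. \tag{6}
$$

For a complex gap, the other fringes mix $\rho_{ij}$ and $\rho_{ij}^*$ with weights set by the impurity. It is known that the conductance cannot distinguish a state from its time reverse [10]. The following statement shows that much more can be lost.

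> **Counterexample.** Let ${\bf p}=0$. Let $|w\rangle$ be an orbital whose form factor satisfies $w_{-\bf k}=\pm w_{\bf k}$ and $\Delta_{\bf k}w^*_{\bf k}=|\Delta_{\bf k}|\,w_{\bf k}$. In system I the gap is $\Delta_{\bf k}$, and both spins feel the potential $U|w\rangle\langle w|$. In system II the gap is $|\Delta_{\bf k}|$, up spins feel $U|w\rangle\langle w|$, and down spins feel its time reverse. For every $U$, the two systems have the same conductance at every site and every bias, even for a spin-polarized tip.

For example, take $w_{\bf k}=\sin k_x+i\sin k_y$ and $\Delta_{\bf k}=\Delta_0w_{\bf k}^2$. System I is a $d+id$ superconductor, with winding number 2 on a pocket around the zone center. System II is a time-reversal-invariant $s$-wave superconductor. Both impurities occupy four sites. If longer-ranged orbitals are admitted, the choice $w_{\bf k}=\Delta_{\bf k}+|\Delta_{\bf k}|$ gives such a pair for any singlet gap.

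A current makes $E_{\bf k}\neq E_{-\bf k}$ and so separates the reversed pairs. It also raises one gap maximum above the others. For our main result we make three assumptions about the host.

1. The Fermi surface is a single smooth closed pocket with nonvanishing velocity ${\bf v}_F$, and $|{\bf p}|\max|\nabla\epsilon|$ is smaller than the largest gap on it.
2. On the Fermi surface, $f=|\Delta|+{\bf p}\cdot{\bf v}_F$ reaches its largest value at only one point, and $f''\neq0$ there.
3. The coupling is weak: $\Delta$ and ${\bf p}$ carry a common factor $\lambda$ that lies below a fixed positive threshold.

Assumption 2 holds for any small ${\bf p}\ne0$ if $|\Delta|$ is constant on a circular Fermi surface. For nondegenerate gap maxima on a strictly convex Fermi surface, it holds for small enough ${\bf p}$ in all but finitely many directions. Nodes are allowed.

Under these assumptions $E_{\bf k}$ has a saddle point ${\bf k}_s$ next to the maximum of $f$, at an energy $E_s$. The contour $C$ at that energy runs twice around the Fermi surface, once on its electron side and once on its hole side.

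We exclude only *exceptional* impurities, which are defined precisely below Eq. (13). Such an impurity either binds a state at exactly $E_s$ or lets a wave of momentum ${\bf k}_s$ pass unscattered. Exceptional impurities form a set of measure zero. No nonzero on-site combination of potential and exchange scattering is exceptional, whatever its strength.

> **Main result.** For every impurity that is not exceptional, the following holds at all but finitely many points ${\bf k}$ of $C$. Take $\hat{\bf n}$ along $\nabla E_{\bf k}$, and let $\omega\to E_s$ from the side specified below Eq. (11). There is an isolated fringe of nonzero amplitude whose wave vector tends to ${\bf k}-{\bf k}_s$, and another whose wave vector tends to zero. Their ratios (5) tend to limits $\rho_{\bf k}$ and $\rho_s$, with errors $O(|\omega-E_s|^{1/2})$, and
> $$
> \Delta_{\bf k}\,e^{-i\arg\Delta_{{\bf k}_s}}=\frac{2(E_s-D_{\bf k})\sqrt{\rho_s}\;\rho^*_{\bf k}}{\rho_s+|\rho_{\bf k}|^2}. \tag{7}
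> $$

By continuity, Eq. (7) fixes the gap on all of $C$, up to the unobservable overall phase. It contains no property of the impurity and involves no expansion in $\lambda$. The Doppler shift affects only the magnitude. For a nodeless gap, the winding of $\rho^*_{\bf k}$ around either loop of $C$ is the winding number of the superconductor, with its sign.

We begin the derivations with Eqs. (4) and (5), using the far-field method familiar from normal metals [16]. The singular part of $(\omega+i0-H_0)^{-1}$ is $\psi\psi^\dagger/(\omega+i0-E)$. The remainder is smooth in ${\bf k}$, so its Fourier transform decays faster than any power of $R$. Write ${\bf r}=R\hat{\bf n}+{\bf b}$ with ${\bf b}$ bounded, and split the singular part with a smooth partition of unity.

Where $\nabla E$ is not parallel to $\pm\hat{\bf n}$, we use $E$ and $\hat{\bf n}\cdot{\bf k}$ as coordinates. Repeated integration by parts in $\hat{\bf n}\cdot{\bf k}$ shows that these regions are also negligible. Near the remaining points we integrate first along $\hat{\bf n}$. Up to negligible terms, the pole contributes only at outgoing points. The last integral runs along the contour and has a nondegenerate stationary point, so the stationary-phase theorem [17] gives

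$$
G_0({\bf r})=R^{-1/2}\sum_{i\ \rm out}\beta_i\,\psi_i\psi_i^\dagger\,e^{i{\bf k}_i\cdot{\bf r}}+O(R^{-3/2}),\qquad
\beta_i=\frac{-i\,e^{\pm i\pi/4}}{|\nabla E_i|\sqrt{2\pi|\kappa_i|}} . \tag{8}
$$

Here $\kappa_i$ is the curvature of the contour, and the sign is that of the second derivative of $\hat{\bf n}\cdot{\bf k}$ along it. The same formula with $\hat{\bf n}\to-\hat{\bf n}$ gives $G_0(-{\bf r})$ as a sum over incoming points.

Let $\Phi_{\bf k}$ be the plane wave $e^{i{\bf k}\cdot{\bf l}}\psi_{\bf k}\otimes\sigma_0$ restricted to the impurity sites ${\bf l}$. It has one column for each spin. Inserting Eq. (8) into $G_0TG_0$ and using Eq. (3), we obtain Eq. (4) with

$$
\begin{pmatrix}A^+_{ij}\\A^-_{ij}\end{pmatrix}=\frac{i}{\pi}\,\beta_i\beta_j\,t_{ij}\begin{pmatrix}u_iu_j^*\\ v_iv_j^*\end{pmatrix},\qquad
t_{ij}={\rm tr}\,\Phi_i^\dagger T\Phi_j . \tag{9}
$$

The impurity enters only through the common factor $t_{ij}$, which proves Eq. (5).

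To extract the amplitude of an isolated fringe with wave vector ${\bf q}$, one averages $2R\,\delta N_\pm e^{-i{\bf q}\cdot{\bf r}}$ over an $\ell\times\ell$ patch. The other fringes contribute $O(1/\ell)$, and the remainder in Eq. (4) drops out as $R\to\infty$.

We turn to the main result, starting with the shape of $C$. Replace $\Delta$, ${\bf p}$ and $\omega$ by $\lambda\Delta$, $\lambda{\bf p}$ and $\lambda\bar\omega$. The contour is the zero set of $P=\det(\omega-H_0)$, taken for one spin block, and it lies within $O(\lambda)$ of the Fermi surface. With a coordinate $\theta$ along the Fermi surface and $\zeta=\xi/\lambda$ across it,

$$
P/\lambda^2=\big[\bar\omega-f(\theta)\big]\big[\bar\omega-f(\theta)+2|\Delta(\theta)|\big]-\zeta^2+O(\lambda). \tag{10}
$$

This function is analytic in $\theta,\zeta,\bar\omega,\lambda$ and strictly concave in $\zeta$. An analytic change of variable $\zeta\to\tilde\zeta$ therefore brings it to the form $h(\theta)-\tilde\zeta^2$.

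At $\lambda=0$ and $\bar\omega=\max f$, the function $h$ is positive except at one double zero. At that zero $\partial h/\partial\bar\omega=2|\Delta|>0$, by assumption 1. By the implicit function theorem, $h$ has the same form at a nearby value of $\bar\omega$ for all small $\lambda$. This value defines $E_s$, and assumption 1 ensures $E_s>\max|D|$. The contour is $\tilde\zeta=\pm\sqrt{h(\theta)}$, and it has three properties.

(i) Its only critical point ${\bf k}_s$ is a nondegenerate saddle of $E$, and $\Delta_{{\bf k}_s}\neq0$.

(ii) It is a single closed analytic curve. The root $\sqrt h$ continues analytically through the double zero with a change of sign, so the two loops join at ${\bf k}_s$.

(iii) For small $\lambda$ it is not symmetric under inversion through ${\bf k}_s$. Otherwise, letting $\lambda\to0$, the Fermi surface would be symmetric about one of its own points. Such an inversion would exchange its inside and outside, which is impossible.

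The rest of the proof uses weak coupling only through this description of $C$.

We next show that the fringes are isolated. Discard the directions normal to $C$ at an inflection point or at the crossing ${\bf k}_s$. By (ii), this removes finitely many points ${\bf k}$.

Let $K$ be the Hessian of $E$ at ${\bf k}_s$. For the remaining directions, $\mu=\hat{\bf n}\cdot K^{-1}\hat{\bf n}$ is nonzero. Near the saddle, the solution of $\nabla E=\nu\hat{\bf n}$ is

$$
{\bf k}={\bf k}_s+\nu K^{-1}\hat{\bf n}+O(\nu^2),\qquad E-E_s=\tfrac12\mu\nu^2+O(\nu^3). \tag{11}
$$

We choose $\omega-E_s$ to have the sign of $\mu$, and we write $\delta=|\omega-E_s|$. There is then one outgoing and one incoming point near the saddle. They lie at ${\bf k}_s+\sqrt\delta\,\boldsymbol\eta+O(\delta)$ and ${\bf k}_s-\sqrt\delta\,\boldsymbol\eta+O(\delta)$, respectively, where $\boldsymbol\eta=(2/|\mu|)^{1/2}K^{-1}\hat{\bf n}\neq0$. Neither is an inflection point, because $\mu\neq0$. The incoming one is our reference wave.

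At weak coupling the directions with $\mu>0$ form a narrow cone about the Fermi-surface normal. This cone is the beam found above the gap maximum in Ref. [1]. Just below $E_s$ the saddle supplies a wave in all the other directions.

By the implicit function theorem, every other outgoing point ${\bf k}_a$ and incoming point ${\bf k}_b$ moves by only $O(\delta)$ from its position on $C$. Up to $O(\delta)$, the wave vectors in Eq. (4) and its complex conjugate are therefore

$$
\pm({\bf k}_a-{\bf k}_b),\quad \pm({\bf k}_a-{\bf k}_s+\sqrt\delta\,\boldsymbol\eta),\quad \pm({\bf k}_s-{\bf k}_b+\sqrt\delta\,\boldsymbol\eta),\quad \pm2\sqrt\delta\,\boldsymbol\eta . \tag{12}
$$

Two of them can coincide for arbitrarily small $\delta$ only if both their limits and their $\sqrt\delta$ terms agree. The fringe at $2\sqrt\delta\,\boldsymbol\eta$ is thus isolated. So is the fringe at ${\bf k}-{\bf k}_s+\sqrt\delta\,\boldsymbol\eta$, unless $2{\bf k}_s-{\bf k}$ lies on $C$. The function $P(2{\bf k}_s-{\bf k})$ is analytic along $C$ and, by (iii), not identically zero. The exception therefore occurs at only finitely many ${\bf k}$.

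It remains to show that these fringes have nonzero amplitude. Write $\Phi=\Phi_{{\bf k}_s}$, let $\chi$ be a smooth cutoff equal to one near ${\bf k}_s$, and define

$$
g=\alpha\,\Phi\Phi^\dagger+B,\qquad \alpha=\int\frac{d^2k}{(2\pi)^2}\,\frac{\chi}{\omega+i0-E_{\bf k}} .
$$

The scalar $\alpha$ has the van Hove divergence of a two-dimensional saddle, $|\alpha|\propto\ln(1/\delta)$.

The matrix $B$ has a finite limit $B_0$ at $E_s$. To see this, note that its only possibly singular part has the numerator $\chi(\Phi_{\bf k}\Phi_{\bf k}^\dagger-\Phi\Phi^\dagger)$, which vanishes at ${\bf k}_s$. Since $K$ is invertible, this numerator can be written as ${\bf Q}\cdot\nabla E$ with ${\bf Q}$ smooth. Integration by parts then leaves the integral of $(\nabla\cdot{\bf Q})\ln(\omega+i0-E)$, which is continuous in $\omega$.

For any vector $z$ on the impurity sites and any spinor $y$, the vector $x=T(z+\Phi y)$ obeys $x=\mathcal U(z+\Phi y+gx)$. With $c=y+\alpha\Phi^\dagger x$ this equation becomes

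$$
\begin{pmatrix}1-\mathcal UB&-\mathcal U\Phi\\ \Phi^\dagger&-1/\alpha\end{pmatrix}\begin{pmatrix}x\\c\end{pmatrix}=\begin{pmatrix}\mathcal Uz\\-y/\alpha\end{pmatrix}. \tag{13}
$$

As $\delta\to0$, the matrix tends to a limit $M_0$, obtained by setting $B=B_0$ and $1/\alpha=0$. We define an impurity to be exceptional if $\det M_0=0$.

Suppose that $\det M_0\ne0$. Setting $y=0$ shows that $T$ exists and stays bounded near $E_s$. Setting $z=0$ shows that $-\alpha T\Phi$ tends to a matrix $Z$ with $\Phi^\dagger Z=\sigma_0$. The reference wave differs from $\Phi$ by $O(\sqrt\delta)$, and $\alpha\sqrt\delta\to0$. For the fringe that pairs ${\bf k}$ with the reference wave we therefore have

$$
-\alpha\,t\;\to\;F({\bf k})={\rm tr}\,\Phi_{\bf k}^\dagger Z,\qquad F({\bf k}_s)=2 . \tag{14}
$$

In a local analytic gauge for $\psi_{\bf k}$, the function $F$ is analytic along $C$. It is nonzero at ${\bf k}_s$, so by (ii) it has finitely many zeros. The same holds for $\Delta_{\bf k}$, and $u_{\bf k}\ne0$ wherever $\Delta_{\bf k}\neq0$. Away from these zeros, $A^+\ne0$ for all small $\delta$. The fringe at $2\sqrt\delta\,\boldsymbol\eta$ is the case ${\bf k}={\bf k}_s$ of Eq. (14), so it is always present.

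Equation (5) now gives $\rho_{\bf k}=\gamma_{\bf k}\gamma_{{\bf k}_s}^*$ and $\rho_s=|\gamma_{{\bf k}_s}|^2$, with corrections $O(\sqrt\delta)$. Substituting these into Eq. (2) proves Eq. (7).

We now verify what was claimed about exceptional impurities. A null vector of $M_0$ satisfies $\Phi^\dagger x=0$ and $x=\mathcal U\varphi$, where $\varphi=\Phi c+B_0x$. It follows that $x^\dagger B_0x=\varphi^\dagger\mathcal U\varphi$ is real. On the other hand,

$$
{\rm Im}\,x^\dagger B_0x=-\pi\lim_{\omega\to E_s}\int\frac{d^2k}{(2\pi)^2}\,\delta(\omega-E_{\bf k})\,|\Phi_{\bf k}^\dagger x|^2 . \tag{15}
$$

Hence $\Phi_{\bf k}^\dagger x=0$ on all of $C$, so the source $x$ emits no outgoing wave. If $c=0$ the solution $\varphi$ is a bound state. Otherwise it is a saddle-point wave that passes unscattered.

For an on-site impurity $\mathcal U=U\tau_3+{\bf J}\cdot\boldsymbol\sigma$, the vector $x$ lives on one site. The spinors $\psi_{\bf k}$ on the electron and hole loops of $C$ are linearly independent, so $x=0$ and $\mathcal U\Phi c=0$. Both components of $\psi_{{\bf k}_s}$ are nonzero, which gives $(\pm U+{\bf J}\cdot\boldsymbol\sigma)c=0$ for both signs. Thus $c=0$ unless $\mathcal U=0$, and no such impurity is exceptional. In particular the polynomial $\det M_0$ in $\mathcal U$ is not identically zero, so its zeros have measure zero.

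The fringes needed in Eq. (7) can be recognized from the data. By Eq. (12), they are the ones whose wave vectors have a square-root dependence on the bias at $E_s$. As $\hat{\bf n}$ turns, their limits trace the curve $C-{\bf k}_s$ and its inverted copy. These are the image and twin image of a hologram, and choosing the twin would give the time-reversed state. The normal band and the direction of the current resolve the choice. Since $|\Delta|$ is even and ${\bf v}_F$ is odd, the unique maximum of $f$ must have ${\bf p}\cdot{\bf v}_F>0$. This is how the handedness is determined.

Finally we prove the counterexample. Both systems conserve $S_z$, so the transverse spin densities vanish and it suffices to treat the block $(c_\uparrow,c_\downarrow^\dagger)$. In this block the impurity is $S\,U\tau_3\,S^\dagger$, with form factor $S_{\bf k}={\rm diag}(w_{\bf k},w^*_{\bf k})$ in system I and $S_{\bf k}={\rm diag}(w_{\bf k},w_{\bf k})$ in system II.

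The condition $\Delta w^*=|\Delta|w$ implies that in both systems

$$
G_0({\bf k})S_{\bf k}=S_{\bf k}\,\mathcal G_{\bf k},\qquad S^\dagger_{\bf k}G_0({\bf k})=\mathcal G_{\bf k}S^\dagger_{\bf k},\qquad \mathcal G_{\bf k}=(\omega-\epsilon_{\bf k}\tau_3-|\Delta_{\bf k}|\tau_1)^{-1}, \tag{16}
$$

for every nonreal $\omega$. The two systems therefore have the same $2\times2$ scattering matrix,

$$
\mathcal T=\Big[\tau_3/U-\int\frac{d^2k}{(2\pi)^2}\,|w_{\bf k}|^2\,\mathcal G_{\bf k}\Big]^{-1}.
$$

Let $X({\bf r})$ and $Y({\bf r})$ be the Fourier transforms of $w\,\mathcal G$ and $w^*\mathcal G$. The electron entry of $\delta G({\bf r},{\bf r})$ is $[X({\bf r})\mathcal TY(-{\bf r})]_{11}$ in both systems. The hole entries are

$$
\delta G^{\rm I}_{22}=[Y({\bf r})\,\mathcal T X(-{\bf r})]_{22},\qquad \delta G^{\rm II}_{22}=[X({\bf r})\,\mathcal T\,Y(-{\bf r})]_{22}. \tag{17}
$$

The matrices $X$, $Y$ and $\mathcal T$ are symmetric, and $X$ and $Y$ have the same parity in ${\bf r}$. Transposing the first product therefore gives the second. The diagonal entries of $G_0$ depend only on $|\Delta_{\bf k}|$, so they also agree. The two diagonal entries of $G$ give the up-spin and down-spin conductances at all biases, which completes the proof.

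The limit $\omega\to E_s$ serves to guarantee isolated, nonzero fringes and a common reference. An experiment can apply Eq. (5) to any isolated fringe at any bias.

As an illustration, take a circular Fermi surface, $\Delta=\Delta_0e^{im\theta}$, and ${\bf p}$ along $x$. For $|\omega-\Delta_0|<pv_F$ the contour is a crescent with tips at $\pm\theta_0$, where $\cos\theta_0=(\omega-\Delta_0)/pv_F$. Along the $y$ axis, for $\theta_0\neq\pi/2$, the two tips produce a fringe of wave number $2k_F\sin\theta_0$. To leading order in $\Delta_0/E_F$ its ratio is $\rho=e^{-2im\theta_0}$. At $\theta_0=\pi/8$, reversing the bias moves this fringe by a quarter wavelength in a $d\pm id$ superconductor, in a direction set by the handedness. For a real gap the shift can only be zero or half a wavelength.

Our results are exact for the mean-field model (1) with a finite-range impurity, with $R\to\infty$ taken before $\omega\to E_s$. We have not treated lifetime broadening, or the long-range tails that a self-consistent gap and flow pattern develop around an impurity. As a rough estimate, the crescent tips have a group velocity of order $pv_F/k_F$, so with a broadening $\Gamma$ their fringes survive out to $k_FR\sim pv_F/\Gamma$. The Doppler shift should therefore be well above the broadening.

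A tip that couples to several sites through real amplitudes, with form factor $L({\bf k})$, multiplies $\gamma_{\bf k}$ by $L({\bf k}-{\bf p})/L({\bf k}+{\bf p})$. This factor equals one at zero current. For a symmetric tip it is real, and away from the zeros of $L$ it is positive and leaves the measured phase unchanged.

We have shown that the gap extrema whose beams were identified in Ref. [1] can also serve as a phase reference. Conductance maps at opposite biases contain the same unknown scattering amplitude, and their ratio removes it. At zero current the maps can hide the winding of the gap completely. With a supercurrent, and for almost every impurity, they determine the complex gap around the whole Fermi surface.

---

[1] J. M. Byers, M. E. Flatté, and D. J. Scalapino, Phys. Rev. Lett. **71**, 3363 (1993).

[2] J. E. Hoffman *et al.*, Science **297**, 1148 (2002); Q.-H. Wang and D.-H. Lee, Phys. Rev. B **67**, 020511 (2003); K. McElroy *et al.*, Nature **422**, 592 (2003). For a review see L. C. Rhodes *et al.*, arXiv:2607.22487.

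[3] T. Hanaguri *et al.*, Science **323**, 923 (2009).

[4] P. J. Hirschfeld, D. Altenfeld, I. Eremin, and I. I. Mazin, Phys. Rev. B **92**, 184513 (2015).

[5] S. Chi *et al.*, arXiv:1710.09088 and arXiv:1710.09089; Q. Gu *et al.*, arXiv:1808.06215.

[6] P. Kazemikhah *et al.*, arXiv:2612.09043.

[7] A. Panigrahi, V. Poliakov, and L. Levitov, arXiv:2503.16168. See also arXiv:2606.06437 and, for Friedel oscillations associated with van Hove points, arXiv:2610.40648.

[8] V. Poliakov and A. Panigrahi, arXiv:2609.38174.

[9] Y. Cai and R.-X. Zhang, arXiv:2506.20842; X. Wu *et al.*, Phys. Rev. X **16**, 011026 (2026).

[10] M. Bunney, L. C. Rhodes, S. Rachel, and H. D. Scammell, arXiv:2612.38308. These authors also show that the bound-state signature of Ref. [9] can be imitated by a helical triplet state.

[11] L. Engström, P. Simon, and A. Mesaros, arXiv:2412.13042.

[12] K. Fujita *et al.*, arXiv:0709.0632, use the ratio of the conductances at opposite biases to image the particle-hole mixture in real space.

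[13] D. Gabor, Nature **161**, 777 (1948). A different holographic analysis of STM maps, which compares wave vectors differing by a reciprocal lattice vector, is given by E. G. Dalla Torre, Y. He, and E. Demler, arXiv:1512.03456.

[14] Z. Zhu *et al.*, Science **374**, 1381 (2021).

[15] A. Akbari and P. Thalmeier, arXiv:1605.07909.

[16] L. M. Roth, H. J. Zeiger, and T. A. Kaplan, Phys. Rev. **149**, 519 (1966).

[17] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, Berlin, 1983), Sec. 7.7. If $a$ is smooth with compact support, and the smooth real phase $\phi$ has a single stationary point $s_0$ there with $\phi''(s_0)\neq0$, then $\int a\,e^{iR\phi}ds=(2\pi/R|\phi''|)^{1/2}\,a\,e^{iR\phi+i(\pi/4)\,{\rm sgn}\,\phi''}\big|_{s_0}+O(R^{-3/2})$.
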